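\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Compaction of an infinite population of hard rods]{Compaction of an
infinite population of hard rods: the logarithmic law for the parking-lot
model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The parking-lot model of granular compaction is studied in its
desorption-controlled limit: unit rods on the line leave at rate one, and each
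vacancy is refilled at once by one or two rods. In 1994 it was predicted that
the uncovered fraction $1-\rho(t)$ decays as $1/\log t$. We prove this for the
infinite system, in the sharp form
\[
\frac1{1-\rho(t)}=\log t+2\log\log t+1+\log2+o(1).
\]
We also show that the gaps become independent and exponential, with relative
error $o(1)$ for total lengths up to any fixed fraction of the rod length. The
proof combines a comparison with a free evolution and an exponential moment
estimate.
\end{abstract}

\maketitle

\section{Introduction}

Dense systems of impenetrable particles relax slowly, because room for one more
particle appears only when many others give way together. In a tapped column of
beads, for example, the density approaches its final value like the inverse
logarithm of the number of taps \cite{Knight}. A standard microscopic
explanation \cite{BenNaim,Nowak,TTV1,TTV2} is the parking-lot model. Rods of unit
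length arrive on $\R$ at rate $z$ per unit length, are accepted if they overlap
no earlier rod, and leave at rate one.

We consider the desorption-controlled limit $z=\infty$, introduced by Jin, Tarjus
and Talbot \cite{JTT} and by Krapivsky and Ben-Naim \cite{KB}. The line is first
filled to R\'enyi's jammed state \cite{Renyi}. After that, each departing rod is
replaced immediately, and sometimes a second rod fits into the same vacancy. On
the basis of heuristic arguments and simulations, these authors predicted that
the covered fraction obeys
\begin{equation}\label{law}
1-\rho(t)\sim\frac1{\log t},\qquad t\to\infty .
\end{equation}

The reasoning behind such predictions is as follows. Suppose that the gaps
between the rods are independent and exponential with a small mean $m$. When a
rod is replaced, each of the two new gaps exceeds one with probability
$e^{-1/m}$, and in that case a unit of free length is lost. This suggests the
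kinetic equation
\begin{equation}\label{kin}
\frac{dm}{dt}=-j(m),\qquad j(m):=2e^{-1/m},\quad j(0):=0,
\end{equation}
whose positive solutions satisfy $1/m=b(t)+o(1)$ with
\begin{equation}\label{b}
b(t):=\log t+2\log\log t+\log 2 .
\end{equation}

The true gap distributions satisfy an infinite hierarchy of equations, and the
analyses in \cite{TTV1,TTV2} rest on closing it by an ansatz. We know of no
earlier proof of \eqref{law}, or even of the order of decay. There are two
obstacles. First, the density grows through events of probability about $1/t$,
which weak convergence to a local equilibrium does not detect. Second, the
process never loses a rod, so one must show that the early stage leaves no
lasting regions that are packed too tightly.

Our approach comes from Kozitsky's study \cite{Koz} of infinite populations of
immigrants repelled by those already present. There the interacting evolution is
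dominated by a free one through Duhamel's formula, and a logarithmic bound on the
density is obtained by applying the Kolmogorov operator to an exponential
observable \cite[Sections 3.3 and 3.4]{Koz}. In our model no repulsion factor is
prescribed: the factor $e^{-1/m}$ has to emerge from the dynamics. The free
evolution is the energy exchange process of Kipnis, Marchioro and Presutti
\cite{KMP}, and the observable is the exponential of a local average of the free
length. The work consists of the following steps:
\begin{itemize}
\item[(i)] Proving that convex functionals of the gaps are dominated by their
values in the free evolution (Lemma \ref{comp}).
\item[(ii)] Estimating the rate at which rods are gained from above and below,
with the sharp constant (Lemmas \ref{up} and \ref{low}).
\item[(iii)] Proving \eqref{law} with all terms of \eqref{b} (Theorem
\ref{T1}).
\item[(iv)] Proving the exponential ansatz for the gaps, including its far tails
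(Theorem \ref{T2}).
\end{itemize}

In Section \ref{S2} we construct the process, state the results and comment on
them. Section \ref{S3} deals with the microscopic evolution over short times. In
Section \ref{S4} we follow local averages of the gaps over long times and prove
both theorems. Three standard arguments are placed in the Appendix.

\section{The Model and the Results}\label{S2}

\subsection{Preliminaries}

A \emph{configuration} is a set $\gamma\subset\R$, unbounded in both directions,
whose consecutive points are at a distance in $[1,2]$. A point $\xi\in\gamma$
stands for the rod $[\xi,\xi+1)$. We label the gaps between the rods
consecutively by $x\in\Z$ and denote their lengths by $g(x)\in[0,1]$. Distances
between gaps, and convolutions, refer to these labels.

Let $\gamma$ be random and translation invariant, and let numbers $F(x)$ be
attached to its gaps in a translation covariant way. We write $\av F$ for the
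expected sum of $F(x)$ over the gaps whose left end lies in $[0,1)$. If $\rho$ is
the density of rods, then $\av1=\rho\in[1/2,1]$ and $\av g=1-\rho$. The mean gap
is
\[
m=(1-\rho)/\rho .
\]
We use the mass transport principle freely: a contribution to $\av{\cdot}$ may be
moved from one gap to another by any covariant rule. In particular,
$\av{F\,(w*F')}=\av{(w*F)\,F'}$ for symmetric $w$.

By $\nabla$ and $\Delta$ we denote the discrete gradient and Laplacian on $\Z$,
and by $p_u$ the solution of $\partial_up=\frac12\Delta p$, $p_0=\delta_0$. A
sequence is \emph{unimodal} if it is first nondecreasing and then nonincreasing.
The letters $c$ and $C$ denote positive constants that may change from line to
line.

\subsection{The model}

Each rod is updated at rate one. Let the adjacent gaps be $y$ and $y+1$, put
$\sigma=g(y)+g(y+1)$, and let $U,V$ be fresh independent uniform variables on
$[0,1]$. The update has two stages.
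\begin{itemize}
\item[] \emph{Exchange.} The two gaps are replaced by $U\sigma$ and
$(1-U)\sigma$.
\item[] \emph{Insertion.} If one of them now has length $1+h>1$, it is replaced by
two gaps $Vh$ and $(1-V)h$, separated by a new rod.
\end{itemize}
Since $\sigma\le2$, at most one insertion occurs, and all gaps are again at most
one. This is exactly the removal of a rod followed by random sequential
adsorption in the vacancy. Gaps keep their identity in an exchange. In an
insertion, one gap has two children. The descendants of a gap form its
\emph{family}. The density satisfies
\begin{equation}\label{r}
\rho'(t)=\av r,\qquad r(y):=2(1-1/\sigma)_+\le2(\sigma-1)_+ .
\end{equation}

We use the graphical construction. Take a Poisson process of unit intensity on
$\R\times\R_+$ with marks $(U,V)$. A point $(\xi,s)$ updates the rod covering
$\xi$ at time $s$, if there is one. This update reads and changes the
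configuration only in $[\xi-3,\xi+3]$. Information therefore travels along
chains of Poisson points with increasing times and spatial steps at most $6$. The
expected number of $k$-point chains that start in a given unit interval and lie
in a time interval of length $u$ is at most $(12u)^k/k!$. Hence the process
$\gamma_t$ is well defined, and it has the following property.

\smallskip
\noindent\emph{Locality.} Let $u\ge1$ and $D\ge Cu$. Outside an event of
probability $Ce^{-cD}$, the evolution near a given point during a time $u$ is
determined by the initial configuration and the Poisson points within distance
$D$. Moreover, the family of a given gap stays within distance $D$ of it, and so
has at most $CD$ members.

\begin{assumption}\label{ass}
The configuration $\gamma_0$ is a translation covariant function of an
independent homogeneous marked Poisson process on $\R$. For each $D\ge1$, outside
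an event of probability $Ce^{-cD}$, the set $\gamma_0\cap[0,1]$ coincides with a
function of the restriction of that process to $[-D,D]$.
\end{assumption}

R\'enyi's jammed state satisfies this assumption; see the Appendix. We write
$g_t$, $\rho(t)$ and $m(t)$ for the gaps, the density and the mean gap of
$\gamma_t$.

\subsection{The results}

\begin{theorem}\label{T1}
Under Assumption \ref{ass}, $1/m(t)=b(t)+o(1)$ as $t\to\infty$. Equivalently,
\[
\frac1{1-\rho(t)}=\log t+2\log\log t+1+\log2+o(1).
\]
\end{theorem}

\begin{theorem}\label{T2}
Let Assumption \ref{ass} hold, and fix $k\in\mathbb N$ and $\varepsilon>0$. As
$t\to\infty$,
\[
\av{\one\{g_t(\cdot+i)>u_i,\ i=1,\dots,k\}}
=(1+o(1))\exp\Big(-\frac{u_1+\dots+u_k}{m(t)}\Big),
\]
uniformly in $u_1,\dots,u_k\ge0$ with $u_1+\dots+u_k\le1-\varepsilon$.
\end{theorem}

\subsection{Comments}

\subsubsection{The choice of the model}
The process above is the one for which \eqref{law} was predicted in
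\cite{JTT,KB}. For finite $z$ the logarithmic regime is expected to end in an
exponential approach to equilibrium \cite{TTV1,TTV2}. We do not treat finite $z$
or higher dimensions.

\subsubsection{Theorem \ref{T1}}
The theorem says that $m(t)$ follows the solution of \eqref{kin} up to a time
change $t\mapsto(1+o(1))t$. Even the constant term does not depend on the initial
state. The bound $1/m(t)\ge b(t)-o(1)$ is proved for every translation invariant
initial state. The opposite bound needs some assumption, since a uniformly
shifted copy of $\Z$ never moves.

\subsubsection{Theorem \ref{T2}}
In particular, the ratios $g_t(x)/m(t)$ become independent standard exponential
variables. If the rods are shrunk to points and the line is magnified by
$\log t$, the state thus becomes Poissonian. The statement covers probabilities
as small as $t^{-1+\varepsilon}$. It cannot reach the rod length itself, because
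no gap exceeds one.

\section{The Evolution of Gaps}\label{S3}

\subsection{The free evolution}

Omitting the insertions gives the process of \cite{KMP} on nonnegative sequences.
It is linear: the state at time $u$ is $K_ug$, where the random matrix
$K_u(x,y)\ge0$ has column sums one and $\E K_u(x,y)=p_u(x-y)$. Let $\zeta$ be a
sequence of independent standard exponential variables, independent of $K$. An
exchange preserves the law of $\zeta$, so $\zeta_u:=K_u\zeta$ has the same law.
For $k\in\mathbb N$,
\begin{equation}\label{mom}
\E\Big(\sum_yK_u(x,y)\Big)^k\le k!,\qquad
\sum_y\E K_u(x,y)^k\le C_k(1+u)^{1-k/2}.
\end{equation}
The first bound is Jensen's inequality for $\zeta_u(x)$ given $K$. The second
follows from the duality of \cite{KMP} and is proved in the Appendix.

If $f\ge0$ is unimodal and finitely supported, then so is
\begin{equation}\label{uni}
f_u(y):=\sum_xf(x)K_u(x,y).
\end{equation}
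Indeed, read backwards in time, an exchange replaces two adjacent values of $f$
by one common convex combination of them, and this preserves unimodality.

The next lemma is a quantitative form of local equilibrium. Local equilibrium for
the free process goes back to \cite{KMP}, and the representation of its state as
a temperature times an exponential variable is developed in \cite{DFG}.

\begin{lemma}\label{leq}
For all $k$, all $0\le g\le1$, $x\in\Z$ and $u\ge16$,
\[
\big\|(K_ug)(x)-(p_u*g)(x)\,\zeta_u(x)\big\|_{L^k}\le C_ku^{-1/48}.
\]
\end{lemma}

\begin{proof}
We may take $x=0$ and $k\ge4$. Put $a=(p_u*g)(0)$, $v=u^{1/4}$,
$n=\lceil u^{1/24}\rceil$ and $h_s=K_s(g-a\zeta)$. By \eqref{mom},
$\|h_s(y)\|_{L^k}\le C_k$. Write $h=h_{u-v}$, and let $\bar h(y)$ be the average
of $h$ over $I=\{y,\dots,y+n-1\}$.

With $\phi_s=p_{u-v-s}*\one_I$, the sum $\sum_i\phi_s(i)h_s(i)$ is a martingale.
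Its jump at the bond $\{i,i+1\}$ is at most
$|\nabla\phi_s(i)|(|h_s(i)|+|h_s(i+1)|)$. Moreover, $|\nabla\phi_s|\le1$ and
$\int\|\nabla\phi_s\|_2^2\,ds\le n$. By the Burkholder--Rosenthal inequality, the
$k$th moment of a compensated Poisson integral is at most $C_k$ times the sum of
two terms: the $(k/2)$th moment of its predictable quadratic variation, and the
expected sum of the $k$th powers of the absolute jumps. Together with
Minkowski's inequality, this bounds the increment of our martingale by
$C_k\sqrt n$ in $L^k$.

The initial value of the martingale is
$\sum_{i\in I}(p_{u-v}*g(i)-a)-a\sum_i\phi_0(i)(\zeta(i)-1)$. The last sum is at
most $C_k\sqrt n$ in $L^k$, and $|p_{u-v}*g(i)-a|\le C(|i|+v)u^{-1/2}$. Hence
\[
\|\bar h(y)\|_{L^k}\le C_k\big(n^{-1/2}+(|y|+n+v)u^{-1/2}\big).
\]

Now $h_u(0)=\sum_yf(y)h(y)$, where $f$ is independent of $h$ and distributed as
$K_v(0,\cdot)$. On each side, the support of $f$ extends at most a Poisson$(v)$
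distance. By \eqref{mom}, $\sum f$ has bounded moments and
$\|\max f\|_{L^k}\le C_kv^{-1/4}$. Since $f$ is unimodal, it differs from the
average of $n$ consecutive shifts of itself by at most $2n\max f$ in $\ell^1$.
Write $\sum fh=\sum f\bar h+\sum f(h-\bar h)$, move the averaging onto $f$ in the
second sum, and apply Minkowski's inequality given $f$. This gives
\[
\|h_u(0)\|_{L^k}\le C_k\big(n^{-1/2}+(n+v)u^{-1/2}+nv^{-1/4}\big)
\le C_ku^{-1/48}.\qedhere
\]
\end{proof}

\subsection{The comparison}

An insertion removes free length, but it also adds a site, so there is no
site-by-site domination by the free evolution. The following substitute is exact.

\begin{lemma}\label{comp}
Let $f\ge0$ be unimodal and finitely supported. Let $\varphi$ be convex,
Lipschitz and zero on $(-\infty,0]$, and put
$\Phi_f(g)=\sum_x\varphi\big(\sum_yf(y-x)g(y)\big)$. If the process starts from a
finitely supported $g$ with $0\le g\le1$, then
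\[
\E\,\Phi_f(g_u)\le\E\,\Phi_f(K_ug),\qquad u\ge0 .
\]
\end{lemma}

\begin{proof}
We first show that an insertion never increases $\Phi_f$. Shifting $f$ does not
change $\Phi_f$, so let $f$ be maximal at $0$. Let the insertion occur in gap $0$
of the sequence $\tilde g$. Then $h=\tilde g-\delta_0$ takes values in $[0,1]$.
With $H(x)=\sum_yf(y-x)h(y)$ we have
\[
\Phi_f(\tilde g)=\sum_x\varphi\big(H(x)+f(-x)\big).
\]
The new sequence $g'$ is obtained from $h$ by splitting site $0$ into the sites
$0$ and $1$. Define $H'$ from $g'$ in the same way. By unimodality,
$H'(x)\le H(x)$ for $x\le0$, and $H'(x+1)\le H(x)$ for $x\ge0$. Since $\varphi$
is nondecreasing,
\[
\Phi_f(g')\le\varphi(H(0))+\sum_x\varphi(H(x)).
\]

It remains to absorb the term $\varphi(H(0))$. List the support of $f$ as
$z_0=0,z_1,\dots$ so that $f(z_i)$ is nonincreasing and every initial segment is
an interval. Then $|z_i|\le i$. Put $\Sigma_i=\sum_{l<i}f(z_l)$. As $0\le h\le1$
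and the level sets of $f$ are intervals,
\[
H(0)-H(-z_i)\le\sum_y\big(f(y)-f(y+z_i)\big)_+
=\int_0^\infty\min\big(|z_i|,\#\{f>\theta\}\big)\,d\theta\le\Sigma_i .
\]
By convexity, it follows that
\[
\varphi\big(H(-z_i)+f(z_i)\big)-\varphi\big(H(-z_i)\big)
\ge\varphi\big(H(0)-\Sigma_i\big)-\varphi\big(H(0)-\Sigma_{i+1}\big).
\]
The right-hand sides sum to $\varphi(H(0))$, because $H(0)\le\sum f$. Thus
$\Phi_f(g')\le\Phi_f(\tilde g)$.

Now put $\Psi_v(g)=\E\,\Phi_f(K_vg)$. By translation invariance,
$\Psi_v(g)=\E\,\Phi_{f_v}(g)$ with the unimodal $f_v$ of \eqref{uni}. So an
insertion never increases $\Psi_v$ either. In the derivative of
$s\mapsto\E\Psi_{u-s}(g_s)$, the exchanges cancel the explicit time derivative,
and only the insertions remain. This function is therefore nonincreasing, and its
values at $s=u$ and $s=0$ are the two sides of the claim.
\end{proof}

\subsection{The insertion rate}

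From now on $t$ is large, and
\begin{equation}\label{par}
\lambda=\log t,\qquad t^{\epsilon_0}\le T\le t^{1/100},\qquad\ell=T^{10},
\end{equation}
with some fixed $\epsilon_0>0$. A quantity is \emph{negligible} if it is
$O(t^{-k})$ for every $k$. A property holds \emph{essentially always} if its
failure has negligible probability, or negligible density $\av{\one\{\cdot\}}$.
Union bounds over polynomially many events preserve this. By locality, the size
of a family after time $T$ has all moments bounded by powers of $T$, so such
exceptional events contribute negligibly to the expectations below.

For an interval $I$ of initial gaps, let $r_I$ be the sum of $r(y)$ over their
descendants $y$ at time $T$.

\begin{lemma}\label{up}
Let the initial gaps $g$ be deterministic, and put $a=p_T*g$. Let $|I|\le2T^3$,
and let $I^+$ be the $2T^2$-neighbourhood of $I$. If $a\le\lambda^{-1/2}$ on
$I^+$, then, up to a negligible error and uniformly in $g$ and $I$,
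\[
\E r_I\le(1+o(1))\sum_{x\in I^+}j(a(x)).
\]
\end{lemma}

\begin{proof}
Let $g'$ equal $g$ within distance $T^2$ of $I$ and vanish elsewhere. By
locality, starting from $g'$ changes $\E r_I$ negligibly. By \eqref{r} and Lemma
\ref{comp} with $f=\one_{\{0,1\}}$, the new value is at most
\[
\sum_x2\,\E\big((K_Tg')(x)+(K_Tg')(x+1)-1\big)_+ .
\]
The sum over $x\notin I^+$ is negligible, since $\E K_Tg'=p_T*g'$. For $x\in I^+$
we use $g'\le g$ and Lemma \ref{leq}. With $\delta=T^{-1/50}$ and $a=a(x)$, the
$x$th term is, up to a negligible error, at most
\[
2\,\E\big(a(\zeta(0)+\zeta(1))-1+\delta\big)_+=2(1-\delta+2a)e^{-(1-\delta)/a}.
\]
This is $(1+o(1))j(a)$ if $\lambda^{-2}\le a\le\lambda^{-1/2}$, and it is
negligible if $a<\lambda^{-2}$.
\end{proof}

\begin{corollary}\label{cor}
Let the initial state be translation invariant, with $a=p_T*g\le\lambda^{-1/2}$
essentially always. Let $W$ be a covariant function of the initial configuration
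with $0\le W\le1$ and $|\nabla W|\le C/\ell$. Then, up to a negligible error,
\[
\av{W\,r_{\{\cdot\}}}\le(1+o(1))\av{(W+C/T)\,j(a)} .
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{up} to all intervals $I$ of length $\lceil T^3\rceil$ and
average. We have $|I^+|/|I|\to1$, and $W$ varies by at most $CT^3/\ell$ on $I^+$.
\end{proof}

For the opposite bound, let $j_*$ vanish on $(-\infty,0]$, equal $j$ on
$[0,3/(2\lambda)]$, and continue along the tangent beyond $3/(2\lambda)$. The
function $j_*$ is convex and nondecreasing, and $j_*\le\min(j,t^{-0.65})$ on
$[0,1]$ for large $t$.

\begin{lemma}\label{low}
Let the initial gaps $g$ be deterministic, and let $2T^2\le k\le t^{0.6}$. The
probability that an insertion occurs before time $T$ in one of the families of
the gaps $|x|\le k$ is, uniformly in $g$ and $k$, at least
\[
(1-o(1))\int_{\sqrt T}^T\sum_{|x|\le k-T^2}j_*\big(p_u*g(x)\big)\,du
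-CkTt^{-3/2}.
\]
\end{lemma}

\begin{proof}
Run the free evolution with the same clocks and marks at the bonds inside
$[-k,k]$. Before the first insertion in question, discrepancies can only enter
from the two ends, and each front advances at rate at most one. So it is enough
to bound from below the probability that an exchange at a bond $\{x,x+1\}$ with
$|x|\le k-T^2$ produces a value above one in the free evolution.

For such $x$ and $u\in[\sqrt T,T]$, put
\[
\beta(x,u)=\max\Big\{\frac{1+T^{-1/200}}{p_u*g(x)},\ 0.65\lambda\Big\}.
\]
Consider the exchanges at $(x,u)$ with $\beta(x,u)\le2\lambda$. Let $N$ count the
pairs formed by such an exchange and one of its two sites at which the new value
of $\zeta_u$ exceeds $\beta(x,u)$. By Lemma \ref{leq} and Mecke's formula,
essentially always each counted pair gives a value above one in $K_ug$. By
stationarity,
\[
\E N=\int\sum_x2e^{-\beta}\one\{\beta\le2\lambda\}\,du .
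\]
If $\beta\le2\lambda$, then $2e^{-\beta}\ge(1-o(1))j_*(p_u*g(x))$. Otherwise
$j_*(p_u*g(x))\le t^{-3/2}$. Since $\PP(N\ge1)\ge\E N-\frac12\E N(N-1)$, it
remains to show that, given one counted pair, the expected number of further ones
at the same or a later time is $o(1)$.

Let the given pair have site $y$ and threshold $\beta$. By lack of memory, the
exponential field just after this exchange is distributed as
$\zeta+\beta\delta_y$. The other site of the same exchange is thus counted with
probability $e^{-\beta}$. Consider an exchange after a further time $v$, one of
its sites $y'$, and its threshold $\beta'$. This pair is counted if
$\zeta'+\beta\theta>\beta'$. Here $\zeta'$ is standard exponential, and $\theta$
is the fraction of a unit mass placed at $y$ that is at $y'$ after the exchange.
We sum over the bonds, integrate over $v$, and distinguish three cases.

If $\theta=0$, we need $\zeta'>0.65\lambda$. The total is at most
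$Ct^{0.6}Tt^{-0.65}=o(1)$.

If $0<\theta\le1/8$, we need $\zeta'>0.4\lambda$. Sites with $|y'-y|>T^2$
contribute negligibly, so the total is at most $CT^3t^{-0.4}=o(1)$.

Finally, $\PP(\theta>1/8)$ is summable in $y'$ and integrable in
$v\in(0,\infty)$, by the second bound in \eqref{mom} for the eighth power. For
fixed $y'-y$ and $v$, the corresponding values of $p_u*g$ differ by
$O(T^{-1/4})$, so $\beta'\ge\beta-1$ for large $t$. The pair is then counted with
probability at most $\PP(\zeta'>0.65\lambda(1-\theta)-1)$. This tends to zero,
because $\theta<1$ almost surely after an exchange. Dominated convergence
completes the proof.
\end{proof}

\section{The Mesoscopic Evolution}\label{S4}

\subsection{Local averages}

We average the gaps with the kernels
\[
q=\int_0^\infty e^{-v}p_{\ell^2v}\,dv,\qquad w_v=p_v*q .
\]
Since $\frac12\Delta q=\ell^{-2}(q-\delta_0)$, the kernel $q$ is two-sided
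geometric on the scale $\ell$. Each $w=w_v$ is a symmetric unimodal probability
kernel. With $R=\ell+\sqrt v$, the usual heat kernel bounds give
\begin{equation}\label{w}
|\nabla w|\le\frac{Cw}\ell,\qquad \|\Delta w\|_1\le\frac C{R^2},\qquad
\frac cR\le w(x)\le\frac CR\quad\text{for }|x|\le R .
\end{equation}
The tails of $w$ decay exponentially on the scale $R$. Also,
$\int_0^\infty\|\nabla w_v\|_2^2\,dv=\|q\|_2^2\le C/\ell$. We put
$\omega_i=w(i)-w(i+1)\ge0$ for $i\ge0$.

Let $X=w*g$ with $0\le g\le2$. By \eqref{w}, $|\nabla X|\le C/\ell$ and
\begin{equation}\label{second}
|X(y+x)+X(y-x)-2X(y)|\le Cx^2/R^2 .
\end{equation}
Suppose that an insertion occurs in gap $y$. For $x\le y$, with $y$ identified
with its left child, $X(x)$ decreases by
\begin{equation}\label{d}
d(x)=w(y-x)+\sum_{i\ge y-x}\omega_i\,g^*(x+i).
\end{equation}
Here $g^*(y)$ is the length of the right child, and $g^*=g$ to the right of $y$.
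The mirror formula holds for $x>y$ and for the right child. In all cases
\begin{equation}\label{dd}
w(x-y)\le d(x)\le2w(x-y).
\end{equation}
The right child contributes one extra term to any sum over the gaps.

Now let the kernel depend on time through $\partial_sw=-\frac12\Delta w$. An
exchange at $\{y,y+1\}$ changes $X(x)$ by at most $|\nabla w(y-x)|$. The mean
effect of all exchanges is $\frac12\Delta w*g$, which cancels the time derivative
of the kernel. By Taylor's formula and mass transport, for $\psi$ with locally
Lipschitz derivative the Kolmogorov equation reads
\begin{equation}\label{kol}
\frac d{ds}\av{\psi(s,X)}=\av{\partial_s\psi}+\mathcal E+\mathcal I,\qquad
|\mathcal E|\le\|\nabla w\|_2^2\,
\Big\langle\sup_{|a-X|\le w(0)}|\partial_a^2\psi(s,a)|\Big\rangle .
\end{equation}
Here $\mathcal I$ is the expected rate, per unit length, at which the insertions
change $\sum_x\psi(s,X(x))$. Formulas \eqref{d}--\eqref{kol} also hold with heat
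kernels in place of $w_v$.

Finally, locality gives homogeneity on very large scales. Under Assumption
\ref{ass}, for large $s$, $\ell\le s$ and $s^{10}/2\le v\le2s^{10}$,
\begin{equation}\label{hom}
\av{\one\{|w_v*g_s-m(s)|>Cs^{-1/2}\}}\le Ce^{-cs}.
\end{equation}
The proof is in the Appendix.

\subsection{The upper bound}

\begin{proposition}\label{PU}
Fix $\eta\in(0,1]$ and $\epsilon\in(0,1/10]$. For every translation invariant
initial state, all large $t$ and all $\tau\ge t^\epsilon$,
\[
\av{\one\{p_\tau*g_t>1/(b(t)-\eta)\}}\le4e^{-\lambda^2}.
\]
\end{proposition}

\begin{proof}
Choose $T\sim t^{\epsilon/40}$ with $t/T\in\mathbb N$, and put
\[
A=\lambda^5,\qquad X_s=w_{t-s}*g_s,\qquad F_s=e^{AX_s},\qquad G(s)=\av{F_s}.
\]

\emph{The effect of one insertion.} By \eqref{dd}, an insertion in gap $y$ causes
each $F(x)$ to lose at least $\frac12Aw(x-y)F(x)$. It also creates an extra term,
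which is at most $F(y)$. By \eqref{second} and the inequality of the means,
$F(y+x)+F(y-x)\ge cF(y)$ for $|x|\le R/\sqrt A$. By \eqref{w}, the total loss is
then at least $c\sqrt A\,F(y)$, so the extra term is a fraction $o(1)$ of it. Let
$\mathcal L(s,s')$ be the expected sum of all losses per unit length during
$[s,s']$. Then \eqref{kol} gives
\begin{equation}\label{G}
G(s')\le G(s)+CA^2\int_s^{s'}\|\nabla w_{t-u}\|_2^2\,G(u)\,du
-(1-o(1))\mathcal L(s,s').
\end{equation}
As $A^2/\ell\to0$, we have $G(s')\le2G(s)$ for all $s\le s'\le t$. Moreover,
$\|p_\tau-p_\tau*q\|_1\le C\ell/\sqrt\tau=o(1/A)$. Jensen's inequality therefore
yields
\begin{equation}\label{free}
\av{e^{A\,p_\tau*g_t}}\le2G(t)\le4G(s),\qquad0\le s\le t .
\end{equation}

\emph{The losses during a time $T$.} Condition on $\gamma_s$, write $w=w_{t-s}$,
and follow a gap $x$ until time $s+T$, always passing to the left child. The
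exchanges change its value of $X$ by jumps of size at most $C/\ell$, whose
absolute values have total mean rate at most $C/\ell$. The kernel changes by a
relative amount $O(T/\ell)$. So, essentially always, these two causes produce a
total variation of at most $CT^2/\ell=o(1/A)$. Let $B$ be the total decrease of
$X$ caused by the insertions. The sum of the losses of our gap is then at least
\[
(1-o(1))F_s(x)(1-e^{-AB})\ge(1-o(1))AF_s(x)\min(B,w(0)).
\]
Suppose that the nearest family in which an insertion occurs is at distance $i$
from $x$. The first insertion in that family takes place at distance exactly $i$
from our gap, so $B\ge(1-o(1))w(i)$ by \eqref{dd}. Since
$w(i)=\sum_{k\ge i}\omega_k$, we can apply Lemma \ref{low} for each $k$ and sum
with the weights $\omega_k$. We have $w(|y|+\lceil2T^2\rceil)\ge(1-o(1))w(y)$ and
$\sum_kk\omega_k\le1$, and the terms with $k>t^{0.6}$ are negligible. Hence
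\begin{align*}
\E[\min(B,w(0))\mid\gamma_s]
&\ge(1-o(1))\int_{\sqrt T}^T\big(w*j_*(p_u*g_s)\big)(x)\,du-CTt^{-3/2}\\
&\ge(1-o(1))\,T\,j_*\big(X_s(x)-C\sqrt T/\ell\big)-CTt^{-3/2},
\end{align*}
where the last step is Jensen's inequality.

\emph{The barrier.} Let $\mu'=-(1-\eta/2)j_*(\mu)$ and $\mu(0)=1$. The function
$\mu$ reaches $3/(2\lambda)$ by time $Ct^{2/3}$, and then solves a time-changed
version of \eqref{kin}. Thus
\[
1/\mu(t)=b(t)+\log(1-\eta/2)+o(1),
\]
and $j_*(\mu)\ge c/(t\lambda^2)$ on $[0,t]$. On $[1/(2\lambda),1]$ we have
$j_*'\le C\lambda^2j_*$. So, if $X_s(x)\ge\mu(s)-\lambda^{-3}$, the lower bound
above is at least $(1-o(1))Tj_*(\mu(s))$. For all other gaps,
$F_s(x)\le e^{A\mu(s)-\lambda^2}$. With $\theta=ATj_*(\mu(s))=o(1)$, we conclude
that
\[
\mathcal L(s,s+T)\ge(1-o(1))\,\theta\,\big(G(s)-e^{A\mu(s)-\lambda^2}\big).
\]
Put $H=Ge^{-A\mu}$. Since $A(\mu(s)-\mu(s+T))\le(1-\eta/2)\theta$, inequality
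\eqref{G} gives
\[
H(s+T)\le H(s)\exp\Big(CA^2\int_s^{s+T}\|\nabla w_{t-u}\|_2^2\,du\Big)
+2e^{-\lambda^2}.
\]
As $H(0)\le1$, we get $H(t)\le2$. By \eqref{free} and Markov's inequality, the
gaps with $p_\tau*g_t>\mu(t)+\lambda^{-3}$ have density at most
$4e^{-\lambda^2}$. Finally, $\mu(t)+\lambda^{-3}\le1/(b(t)-\eta)$ for large $t$.
\end{proof}

\subsection{The lower bound}

We first find large times at which the system is not packed too tightly.

\begin{lemma}\label{seed}
Under Assumption \ref{ass}, $\limsup_{t\to\infty}m(t)\log t>0$.
\end{lemma}

\begin{proof}
Suppose that $m(t)\log t\to0$. Use \eqref{free} with $\tau=t^{1/100}$ and
$s=t^{1/10}$. By \eqref{hom}, $G(s)\le3e^{Am(s)}$. Hence, essentially always,
$p_\tau*g_t\le m(s)+\lambda^{-3}=o(1/\lambda)$. By Corollary \ref{cor} with
$T=\tau$ and $W=1$, the derivative $\rho'(t+\tau)$ is negligible. Since
$\rho(t)\to1$, it follows that $1-\rho(t)$ is negligible.

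For $\xi\in\R$ put $\phi(\xi)=\exp\big(2\pi\mathrm
i\min(\gamma_t\cap[\xi,\infty))\big)$. If $\xi>0$, then $|\phi(\xi)-\phi(0)|$ is
at most $2\pi$ times the uncovered length in $[0,\xi+2]$. So
$\E|\phi(\xi)-\phi(0)|\to0$, both for $\xi=1/2$ and for $\xi=t^2$. Translation
invariance gives $\E\phi(1/2)=-\E\phi(0)$, whence $\E\phi(0)\to0$. By locality
and Assumption \ref{ass}, $\phi(0)$ and $\phi(t^2)$ are asymptotically
independent. Thus $\E\phi(t^2)\overline{\phi(0)}$ tends both to $0$ and to $1$,
which is impossible.
\end{proof}

Now fix $M\ge20$, let $t_1$ be large, and take
\begin{equation}\label{par2}
t_1^M\le t\le t_1^{M^2},\qquad T=t_1^{1/100},\qquad a_s=p_T*g_s .
\end{equation}
This is consistent with \eqref{par}. Constants may depend on $M$. Put
\[
\bar m(s)=\frac1{b(s)-1},\qquad\bar\jmath(s)=j(\bar m(s))=\frac e{s\log^2s}.
\]
By Proposition \ref{PU} and Corollary \ref{cor},
\begin{equation}\label{apr}
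\begin{aligned}
&a_s\le\bar m(s)\ \text{ essentially always}&&\text{for }t_1/2\le s\le t,\\
&\rho'(s)\le C\bar\jmath(s)&&\text{for }t_1\le s\le t .
\end{aligned}
\end{equation}
Note that $\int_{t_1}^t\bar\jmath\le1$.

\begin{lemma}\label{ineq}
Fix $\eta\in(0,1]$, and let $t_1\le s_1\le s_2\le t$. Let $\mu\in C^1[s_1,s_2]$
satisfy $0\le\mu\le C/\lambda$ and $|\mu'|\le C/t_1$. Put $w=w_{s_2-s}$ and
$Y_s=(\mu(s)-w*g_s)_+$. Then, for large $t_1$,
\[
\av{Y_{s_2}^2}\le\av{Y_{s_1}^2}
+2\int_{s_1}^{s_2}\big\langle Y_s\,\{\mu'(s)+(1+\eta)\,w*j(a_s)\}\big\rangle\,ds
+\frac CT .
\]
\end{lemma}

\begin{proof}
In \eqref{kol}, the explicit time derivative is $2\mu'\av{Y_s}$, and
$\int|\mathcal E|\,ds\le C/\ell$. It remains to estimate $\mathcal I$. By
\eqref{dd}, one insertion changes $\sum Y^2$ by at most $C$. By \eqref{apr}, the
times $s\le s_1+T$ therefore contribute at most $CT/t_1$. Let $s\ge s_1+T$.

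\emph{The effect of one insertion.} An insertion in gap $y$ increases $\sum Y^2$
by at most
\[
Y(y)^2+2\sum_xY(x)d(x)+C/\ell .
\]
By \eqref{second}, $Y(y+x)+Y(y-x)\ge Y(y)$ for $|x|\le cR\sqrt{Y(y)}$. Hence
$(w*Y)(y)\ge cY(y)^{3/2}$, and so $Y(y)^2\le C\lambda^{-1/2}(w*Y)(y)$.

The first term in \eqref{d} contributes $(w*Y)(y)$ to $\sum Yd$. For $x\le y$,
the second term contributes
\begin{equation}\label{shift}
\sum_{i\ge0}\omega_i\sum_{x=y-i}^yY(x)g^*(x+i).
\end{equation}
Put $n=\lceil\sqrt T\rceil$. By \eqref{apr}, essentially always every block of
$n$ gaps within distance $t$ of $y$ has total length at most $Cn/\lambda$. Split
the inner sum in \eqref{shift} into such blocks and a remainder, and use
$|\nabla Y|\le C/\ell$. For $i\le t/2$ the inner sum is at most
\[
\frac C\lambda\sum_{x=y-i}^y\Big(Y(x)+\frac{Cn}\ell\Big)+n .
\]
Larger $i$ are negligible. So \eqref{shift} is at most
$C\lambda^{-1}(w*Y)(y)+Cn/\ell$, and the same holds for $x>y$. The exchange
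preceding the insertion changes $Y$ by $O(1/\ell)$. Altogether,
\begin{equation}\label{I}
\mathcal I\le2(1+o(1))\av{r\,(w*Y_s)}+C\bar\jmath(s)/T .
\end{equation}

\emph{Going back by a time $T$.} Keep $w$ and $\mu$ frozen at their values at
time $s$. Consider the functional $w*(\mu-w*g)_+$ of a configuration and a gap.
It equals $w*Y_s$ at time $s$. Let $W$ be its value at time $s-T$. For a gap $i$
at time $s-T$, let $\nu_i$ be the number of insertions in its family up to time
$s$. Put $\tilde w=w+w*w$, which is symmetric and unimodal.

By \eqref{dd}, an insertion at distance $k$ changes the functional by at most
$C\tilde w(k)$, and distances between families never decrease. The exchanges
change it by jumps of size at most $C/\ell$, at total mean rate at most $C/\ell$.
A family essentially always has at most $T^2$ members, and the functional differs
by at most $C/\ell$ between adjacent gaps. Hence, essentially always, every
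descendant $y$ of a gap $x$ satisfies
\[
|(w*Y_s)(y)-W(x)|\le\frac{CT^2}\ell+C\sum_i\tilde w(i-x)\nu_i .
\]
The terms with $|i-x|\le10T^2$ add up to at most $CT^4/\ell$, essentially always.
Let $r_{\{x\}}$ be the sum of $r$ over the family of $x$ at time $s$. For the
other $i$, locality shows that, given $\gamma_{s-T}$, the variables $\nu_i$ and
$r_{\{x\}}$ essentially always coincide with independent ones. By Lemma \ref{up}
and \eqref{apr}, essentially always
$\E[r_{\{x\}}\mid\gamma_{s-T}]\le CT^2\bar\jmath(s)$. Also
$\av\nu=\rho(s)-\rho(s-T)\le CT/t_1$. It follows that
\[
\av{r\,(w*Y_s)}\le\av{W\,r_{\{\cdot\}}}
+C\bar\jmath(s)\Big(\frac{T^4}\ell+\frac{T^3}{t_1}\Big).
\]
By Corollary \ref{cor}, the right-hand side is at most
$(1+o(1))\av{Wj(a_{s-T})}+C\bar\jmath(s)/T$.

Finally, $W$ differs from $w_{s_2-s+T}*Y_{s-T}$ by at most $CT/\ell$. Insert
these bounds in \eqref{I}, integrate, shift the time variable by $T$, and use
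$\av{(w*Y)j(a)}=\av{Y\,w*j(a)}$.
\end{proof}

The next statement transfers a crude bound at one time into a sharp bound at
later times.

\begin{proposition}\label{PL}
Let Assumption \ref{ass} hold. Fix $\kappa\in(0,1/2]$, $\eta\in(0,1]$ and
$M\ge11^6/\kappa$. If $t_1$ is large enough and $m(t_1)\log t_1\ge\kappa$, then,
in the setting of \eqref{par2},
\[
\Big\langle\Big(\frac1{b(t)+\eta}-a_t\Big)_+^2\Big\rangle\le T^{-1/3}.
\]
\end{proposition}

\begin{proof}
\emph{A uniform crude bound.} Put $t_2=t_1^{10}$. Apply Lemma \ref{ineq} with
$s_1=t_1$, $s_2\in[t_2,2t_2]$ and
\[
\mu(s)=\kappa\,(\log t_1)^5(\log s)^{-6}.
\]
Since $\mu(t_1)\le m(t_1)$, estimate \eqref{hom} gives
$\av{Y_{t_1}^2}\le C/t_1$. The function $j$ is convex on $[0,1/2]$. So, for
$a\le\bar m(s)$,
\[
(1+\eta)j(a)\le\frac{2\bar\jmath(s)}{\bar m(s)}\,a\le\frac{6a}{s\log s}.
\]
On $\{Y_s>0\}$ we have
\begin{equation}\label{wa}
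w*a_s\le w*g_s+C\sqrt T/\ell\le\mu(s)+C\sqrt T/\ell .
\end{equation}
As $\mu'=-6\mu/(s\log s)$, the integral in Lemma \ref{ineq} is at most $C/T$.
Moreover, $\mu(s_2)\ge\kappa11^{-6}/\log t_1\ge1/\lambda$. Therefore
\begin{equation}\label{crude}
\av{(1/\lambda-q*g_s)_+^2}\le C/T,\qquad t_2\le s\le2t_2 .
\end{equation}

\emph{The sharp barrier.} Now let $\mu'=-(1+\eta)j(\mu)$ with
$\mu(t_2)=1/\lambda$. Then $|\mu'|\le C/t$ and
\[
1/\mu(t)=b(t)+\log(1+\eta)+o(1)\le b(t)+\eta .
\]
Put $Z(s)=\av{(\mu(s)-q*g_s)_+^2}$ and $S=\ell^4$. We claim that
\begin{equation}\label{last}
\av{(\mu(s)-a_s)_+^2}\le Z(s-S)+CT^{-1/2},\qquad2t_2\le s\le t .
\end{equation}
To see this, apply \eqref{kol} on the time interval $u\in[s-S,s]$, with the
kernel $p_{T+s-u}$ and the constant level $\mu(s)$. The term $\mathcal E$
contributes at most $C\|p_T\|_2^2\le CT^{-1/2}$. The insertions contribute at
most $CS/t_1$, by \eqref{apr}. At time $s-S$ we use
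$\|p_{T+S}-p_{T+S}*q\|_1\le C/\ell$, Jensen's inequality and
$\mu(s)\le\mu(s-S)$. This proves \eqref{last}.

Next we choose $\Lambda(s)\ge0$ such that
\begin{equation}\label{chord}
j(a)\le j(\mu(s))+\Lambda(s)(a-\mu(s))_+\quad\text{for }0\le a\le\bar m(s).
\end{equation}
For $s\ge te^{-\sqrt\lambda}$, take $\Lambda=j'(\bar m)\le C/s$. For smaller $s$
we have $\bar m-\mu\ge\frac12\lambda^{-3/2}$. By convexity we can then take
$\Lambda=\bar\jmath/(\bar m-\mu)\le C/(s\sqrt\lambda)$. Thus
$\int_{t_2}^t\Lambda\,ds\le C\sqrt\lambda$.

Apply Lemma \ref{ineq} with $s_1=2t_2$ and any $s_2\in[2t_2,t]$. By \eqref{apr}
and \eqref{chord}, the expression in braces is essentially always at most
\[
2\Lambda\,w*(a_s-\mu)_+=2\Lambda\,\big[w*a_s-\mu+w*(\mu-a_s)_+\big]
\]
plus a negligible term. Use \eqref{wa}, the Cauchy--Schwarz inequality,
\eqref{last}, and the bound $\av{Y_s^2}\le Z(s)$, which follows from Jensen's
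inequality. We obtain
\[
Z(s_2)\le Z(2t_2)+\frac CT
+C\int_{2t_2}^{s_2}\Lambda(s)\big[Z(s)+Z(s-S)+T^{-1/2}\big]\,ds .
\]
By \eqref{crude} and Gr\"onwall's inequality for the running supremum of $Z$, we
get $Z\le CT^{-1/2}e^{C\sqrt\lambda}=o(T^{-1/3})$ on $[t_2,t]$. Now \eqref{last}
at $s=t$ completes the proof.
\end{proof}

\subsection{The proof of Theorem \ref{T1}}

For every $\tau$ we have $\av{p_\tau*g_t}=\rho(t)m(t)$. Proposition \ref{PU}
therefore gives $\liminf\,(1/m(t)-b(t))\ge0$.

By Lemma \ref{seed}, there are $\kappa\in(0,1/2]$ and arbitrarily large $t_1$
with $m(t_1)\log t_1\ge\kappa$. Fix $M\ge11^6/\kappa$. The conclusion of
Proposition \ref{PL} implies
\begin{equation}\label{mlow}
m(t)\ge\frac1{b(t)+\eta}-2T^{-1/6}.
\end{equation}
With $\eta=1$ and one sufficiently large such $t_1$, this gives
$m(t)\log t\ge1/2\ge\kappa$ on $[t_1^M,t_1^{M^2}]$. So $t_1$ may be replaced by
$t_1^M$, and induction shows that $m(t)\log t\ge\kappa$ for all large $t$.
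Proposition \ref{PL} now applies to every large $t$, with $t_1=t^{1/M}$ and any
$\eta$. By \eqref{mlow}, $\limsup\,(1/m(t)-b(t))\le0$. The second form of the
statement follows from $1/(1-\rho)=1+1/m$. \hfill$\square$

\subsection{The proof of Theorem \ref{T2}}

Take $t_1=t^{1/M}$ in \eqref{par2}, with $M$ so large that
$T^3\le t^{\varepsilon/2}$. It suffices to prove the statement at time $t+T$. Put
$u=u_1+\dots+u_k$, and note that
$e^{-ub(t)}\ge c\lambda^{-2}t^{-1+\varepsilon}$.

By Proposition \ref{PU} and Corollary \ref{cor}, $\rho'\le C/t$ on $[t,t+T]$. So
the gaps that have an insertion within distance $2T^2$ during this time have
density at most $CT^3/t=o(e^{-ub(t)})$, and so do their descendants. Around the
other gaps, the process essentially always agrees with the free evolution, as in
the proof of Lemma \ref{low}. We may therefore replace $g_{t+T}$ by $K_Tg_t$.

By Lemma \ref{leq}, essentially always
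$|(K_Tg_t)(x)-a_t(x)\zeta_T(x)|\le T^{-1/50}$. Given $\gamma_t$, the variables
$\zeta_T(x)$ are independent and standard exponential. Fix $\eta\in(0,1]$. By
Proposition \ref{PU}, $a_t\le1/(b(t)-\eta)$ essentially always. By Proposition
\ref{PL}, $a_t\ge1/(b(t)+2\eta)$ outside a set of gaps of density $o(1)$. Hence
the density in the theorem lies between $(1-o(1))e^{-u(b(t)+2\eta)}$ and
$(1+o(1))e^{-u(b(t)-\eta)}$. Since $u\le1$, $\eta$ is arbitrary, and
$1/m(t+T)=b(t)+o(1)$, the theorem follows. \hfill$\square$

\section*{Appendix}

\subsection*{The proof of Assumption \ref{ass} for the jammed state}

Let the left ends of the arriving rods and their arrival times form a Poisson
process on $\R\times\R_+$. In each interval $[3i,3i+3)$, independently, the
earliest arrival lies in the middle third with probability $1/3$. Such a rod is
accepted whatever happens elsewhere, and it separates the processes on its two
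sides. Outside an event of probability $Ce^{-cD}$, there are such intervals in
$[-D,D]$ on both sides of $[0,1]$. For constructions of this kind in all
dimensions, see \cite{Pen}.

\subsection*{The proof of (\ref{mom})}

Let $k$ particles move independently, given the exchanges, with transition
probabilities $K_u$. Average over the marks $U$. An exchange at a bond holding
$n$ particles then leaves a uniformly distributed number in $\{0,\dots,n\}$ on
its left site. So the unlabelled particles form a Markov chain on
$\{x_1\le\dots\le x_k\}\subset\Z^k$ with symmetric rates. In it, every move of
one particle by one step has rate at least $1/(k+1)$. This is the dual process of
\cite{KMP}, and $\E K_u(x,y)^k$ is its transition probability from $(y,\dots,y)$
to $(x,\dots,x)$.

Extend functions symmetrically to $\Z^k$ and apply Nash's inequality there. This
shows that the Dirichlet form $\mathcal D$ of the chain satisfies
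\[
\|f\|_2^{2+4/k}\le C_k\mathcal D(f,f)\|f\|_1^{4/k}.
\]
For a symmetric Markov semigroup, this inequality implies that all transition
probabilities are at most $C_ku^{-k/2}$ \cite[Theorem 2.1]{CKS}. We use this
with $2k$ particles and apply the Cauchy--Schwarz inequality:
\[
\E K_u(x,y)^k\le C_k(1+u)^{-k/2}\,\PP(K_u(x,y)>0)^{1/2}.
\]
The last probability is at most the probability that a Poisson$(u)$ variable is
at least $|x-y|$. Its square roots therefore sum to at most $C(1+u)$.

\subsection*{The proof of (\ref{hom})}

Divide an interval of length $s^4$ into $\lceil s^2\rceil$ equal cells. Use
locality and Assumption \ref{ass} with $D$ a fixed small multiple of $s^2$.
Outside an event of probability $Ce^{-cs}$, the numbers of rods in the cells at
time $s$ then coincide with a $2$-dependent sequence bounded by $Cs^2$. By
Hoeffding's inequality, outside an event of probability $Ce^{-cs}$, the interval
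contains $\rho(s)s^4+O(s^{7/2})$ rods.

Take a union bound over the intervals $[is^4,(i+1)s^4)$ with $|i|\le s^3$.
Outside an event of probability $Ce^{-cs}$, any $n$ consecutive gaps within
distance $s^6$ of the origin then have total length
$nm(s)+O(ns^{-1/2}+s^4)$. Now write
\[
(w_v*g_s)(x)=\sum_{i\ge0}\omega_i\sum_{|y-x|\le i}g_s(y).
\]
We have $\sum_i(2i+1)\omega_i=1$ and $\sum_i\omega_i=w_v(0)\le Cs^{-5}$. The
terms with $i>s^6/2$ contribute $O(1/s)$. This yields \eqref{hom}.

\end{document}
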